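\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sb}{\bar\Sigma}

\begin{document}

\thispagestyle{empty}
\vspace*{10ex}
\centerline{\LARGE\textsc{NS Ghost Slivers and the D-brane Tension}}
\vspace*{8ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

The ghost kinetic operator of vacuum superstring field theory (VSSFT) is derived from cubic Neveu-Schwarz string field theory. We construct a tachyon vacuum whose kinetic operator converges, under a one-parameter reparametrization and a rescaling of the ghosts, to the complete GSO-mixing operator of Aref'eva, Belov, Giryavets and Ohmori. For every value of the parameter the coupled GSO$\pm$ equations are solved in closed form. The energy of the solution is exactly the tension of the non-BPS D-brane, and its fluctuations are those of the NS string. Its two GSO components tend to slivers with $c$ and $\gamma$ insertions, with explicit coefficients. The resulting combination of slivers solves the unsplit VSSFT equation with a finite normalization. The kinetic operator and an exact solution are also obtained in the Berkovits theory.

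\newpage
\tableofcontents

\section{Introduction.}

Vacuum string field theory \cite{RSZ,GRSZ} rests on two conjectures. The first is that a singular field redefinition turns the kinetic operator at the tachyon vacuum into a ghost operator acting at the string midpoint. The second is that the D-brane then becomes a projector-like state, such as a sliver. For the cubic NS theory on a non-BPS brane \cite{AMZ,PTY,ABKM} the proposed operator is \cite{ABG,Ohmori,Koshelev}
\begin{subequations}\label{Qmu}
\begin{gather}
\Qc_\mu=\Qc_{\textsf{odd}}\otimes\sigma_3+\Qc_{\textsf{even}}\otimes\sigma_2,\qquad
\Qc_{\textsf{odd}}=\frac{\mu^2}{4i}\big(c(i)-c(-i)\big)-\oint\frac{d\xi}{2\pi i}\,b\gamma^2,\\
\Qc_{\textsf{even}}^{+}=\frac{\mu}{2i}\big(\gamma(i)-\gamma(-i)\big),\qquad
\Qc_{\textsf{even}}^{-}=\frac{\mu}{2}\big(\gamma(i)+\gamma(-i)\big).
\end{gather}
\end{subequations}
Here $\Qc_{\textsf{even}}^{\pm}$ is the restriction to the GSO$\pm$ sector. The conventions of \cite{Koshelev} are recovered by $\gamma\to i\gamma$.

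Aref'eva, Giryavets and Koshelev \cite{AGK} constructed the NS ghost slivers. They assumed the singular limit, split the equations of motion into four simpler ones, and argued that slivers solve these up to a possibly infinite factor. The energy was not computed, and the spectrum was left as an open problem. Ohmori \cite{Ohmori} treated the unsplit equations with the operator \eqref{Qmu}, in an approximation scheme. Erler \cite{Erler07} found an analytic tachyon vacuum, but its singular limit gives $c$ at the endpoints and no $\gamma$ term.

The closest results concern the bosonic string. Drukker and Okawa \cite{DO} obtained the midpoint operator from the Takahashi--Tanimoto solution \cite{TT}. They studied the D-brane by level truncation and a series expansion, and found evidence that its energy is finite. Observables of the Takahashi--Tanimoto solution were later computed with functions of a deformed Hamiltonian \cite{KMT,Ishibashi}, which generates singular surfaces \cite{Ishibashi}. A GSO$+$ superstring analog of that solution was given in \cite{IKT}.

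In the present paper we derive the operator \eqref{Qmu}, the slivers and the tension from one exact construction. We give a tachyon vacuum $\Psi_v$, a string field $\Phi$ and reparametrizations $D_\lambda$. Let $Q_\lambda$ be the kinetic operator around $D_\lambda\Psi_v$, and let $\Phi_\lambda=D_\lambda\Phi$. We show the following.

\begin{enumerate}
\item[(i)] Let $Q^{(n)}_\lambda$ be the part of $Q_\lambda$ with $bc$ ghost number $n$. Only $n=0,\pm1$ occur. For an explicit $\mu=\mu(\lambda)\to\infty$, between any two Fock states,
\begin{equation}\label{res1}
\tilde Q_\lambda\equiv\mu^{-2}Q_\lambda^{(1)}+\mu^{-1}Q_\lambda^{(0)}+Q_\lambda^{(-1)}=\Qc_1+O(\lambda e^{-\pi\lambda}),\qquad\lambda\to\infty .
\end{equation}
The passage from $Q_\lambda$ to $\tilde Q_\lambda$ is a field redefinition.

\item[(ii)] For every $\lambda>0$ the equation of motion and the energy density are
\begin{equation}\label{res2}
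Q_\lambda\Phi_\lambda+\Phi_\lambda*\Phi_\lambda=0,\qquad E[\Phi_\lambda]=\frac1{2\pi^2}.
\end{equation}
This value is the D-brane tension. The action expanded around $\Phi_\lambda$ is equivalent to the original action on the brane.

\item[(iii)] Let $\Xi_c$ and $\Xi_\gamma$ be the slivers with insertions $c(0)$ and $\gamma(0)$. The GSO$\pm$ components of $\Phi_\lambda$ have the Fock space limits
\begin{equation}\label{res3}
\lambda^{-1}\Phi_{\lambda,+}\to a_+\Xi_c,\qquad \lambda^{-1/2}\Phi_{\lambda,-}\to a_-\Xi_\gamma ,
\end{equation}
with explicit non-zero $a_\pm$. A gauge parameter can be chosen so that $a_+=2a_-^2$.

\item[(iv)] With the slivers regulated by wedge states as in \eqref{reg}, for all $\mu$ and $a$,
\begin{equation}\label{res4}
\Qc_\mu\Xi+\Xi*\Xi=0,\qquad \Xi=2a^2\,\Xi_c+a\,\Xi_\gamma .
\end{equation}
For $a\neq0$ both terms are finite and non-zero.
\end{enumerate}

The main tool is a weighted BRST charge, in the spirit of \cite{TT,IKT}, whose weight vanishes on a whole interval of the string. This gives a homotopy operator supported inside the interval. With it we write down both the gauge transformation to a wedge-based vacuum and its inverse as finite expressions, so no deformed Hamiltonian has to be inverted.

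Section 2 contains the algebraic construction and the proof of (ii). Section 3 establishes (i) and (iii) by conformal methods. In Section 4 we give the field redefinition, prove (iv) and treat the Berkovits theory. Two computations are placed in the appendices.

\section{Algebraic Construction.}

In this section we build two tachyon vacua, one identity-based and one wedge-based. The gauge transformation between them then produces the D-brane.

\subsection{Conventions}

We use the conventions of \cite{Erler13} and omit the star. The sliver coordinate is $z=\frac2\pi\arctan\xi$, and $\Omega^t=e^{-tK}$ is a strip of width $t$. The left factor of a product sits at larger $\operatorname{Re}z$. With the doubling trick, $O(iy)$ denotes a strip of zero width with the insertion $O$ at height $y\in\mathbb R$. We write $c=c(0)$, $\gamma=\gamma(0)$ and $B=\int\frac{dz}{2\pi i}b$, where integrals run upwards along the vertical line. For smooth $u(y)$,
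\begin{equation}\label{residue}
\Big[\int\frac{dz}{2\pi i}\,u\,O,\;O'(z')\Big]=\operatorname*{Res}_{z=z'}\,u\,O(z)O'(z'),
\end{equation}
where $u$ is expanded in a Taylor series with $\pd=-i\pd_y$.

Internal Chan-Paton matrices are included in the fields: $\sigma_3$ for $Q_B$, $b$, $c$ and $\sigma_2$ for $\gamma$. Commutators, the Leibniz rule and cyclicity are then graded by ghost number. Insertions at different heights commute in the graded sense, with an extra minus sign if both are GSO$-$. In particular the $\gamma$'s commute with each other and anticommute with $b$ and $c$. One has
\begin{equation}
Q_BB=K,\qquad Q_Bc=c\pd c-\gamma^2,\qquad Q_B\gamma=c\pd\gamma-\tfrac12\pd c\,\gamma .
\end{equation}

The Witten integral is denoted by $\Tr$, and by $\la\cdot\ra$ when $Y_{-2}$ is inserted. At unit coupling, the energy density relative to a vacuum with kinetic operator $Q$ is
\begin{equation}\label{energy}
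E[\Ac]=\tfrac12\la\Ac\,Q\Ac\ra+\tfrac13\la\Ac^3\ra .
\end{equation}
In these units the tension is $1/2\pi^2$. The basic correlator, eq.~(3.6) of \cite{Erler07}, reads in our signs
\begin{equation}\label{basic}
\la\gamma^2\Omega^{t_1}cB\,\Omega^{t_2}c\,\Omega^{t_3}\ra=\frac{(t_1+t_2+t_3)(t_1+t_3)}{2\pi^2}.
\end{equation}

For two solutions $\Psi_i$, $\Psi_j$ of $Q_B\Psi+\Psi^2=0$ we put, as in \cite{EM12},
\begin{equation}
Q_{ij}X=Q_BX+\Psi_iX-(-1)^{X}X\Psi_j,\qquad Q_i=Q_{ii}.
\end{equation}
These operators are nilpotent and obey $Q_{ik}(XY)=(Q_{ij}X)Y+(-1)^XX\,Q_{jk}Y$.

\subsection{Identity-based vacuum}

Fix smooth real functions $f(y)$ and $v(y)$ such that
\begin{subequations}\label{profiles}
\begin{gather}
f=0\ \text{ for }|y|\le7,\qquad f=1\ \text{ for }|y|\ge8,\\
\operatorname{supp}v\subset(5,7),\qquad v(6)=1,\qquad\int v\,dy=0 .
\end{gather}
\end{subequations}
The particular heights are chosen for definiteness. Let $T_m$ and $T_F$ be the matter stress tensor and supercurrent, and define
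\begin{multline}\label{J}
J=\int\frac{dz}{2\pi i}\Big[(f^2-1)\big(cT_m+cT_{\beta\gamma}+bc\pd c\big)+(f-1)\gamma T_F\\
-f\pd f\,c\beta\gamma+\big(2f\pd^2f-\tfrac12(\pd f)^2\big)c\Big]\otimes\sigma_3 .
\end{multline}
It is shown in Appendix A that $Q_BJ+J^2=0$. By \eqref{residue}, the operator $Q_B+[J,\cdot\,]$ acts as $Q_B$ on insertions with $|y|>8$. On insertions with $|y|<7$ it acts as
\begin{equation}
\Qc_0=-\oint\frac{dz}{2\pi i}\,b\gamma^2\otimes\sigma_3,\qquad \Qc_0c=-\gamma^2,\qquad\Qc_0b=\Qc_0\gamma=0 .
\end{equation}

Introduce three fields supported in the latter region,
\begin{equation}
B_*=\int\frac{dz}{2\pi i}\,v\,b,\qquad c_*=c(6i),\qquad\gamma_*=\gamma(6i).
\end{equation}
They satisfy $B_*^2=c_*^2=0$ and $\{B_*,c_*\}=\{B,c_*\}=1$. We have $\Qc_0(c_*+B_*\gamma_*^2)=-\gamma_*^2$ and $(c_*+B_*\gamma_*^2)^2=\gamma_*^2$. Therefore
\begin{equation}\label{Psi1}
\Psi_1=J+c_*+B_*\gamma_*^2
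\end{equation}
is a solution, and $Q_1B_*=1$.

Next we add insertions closer to the midpoint. For a real parameter $\tau\neq0$ put
\begin{equation}
C=c(9i)+c(-9i),\qquad\Gamma=\gamma(9i)+\gamma(-9i),\qquad Z=C+\Gamma+\tau\gamma_* .
\end{equation}
Since $\{B_*,Z\}=0$, the field $W=1+B_*Z$ has the inverse $1-B_*Z$. The gauge transform $\Psi_v=W^{-1}(Q_B+\Psi_1)W$ equals $\Psi_1+Z-B_*(Q_1Z+Z^2)$, that is
\begin{equation}\label{Psiv}
\Psi_v=J+C+\Gamma+c_*+\tau\gamma_*-B_*\Big(Q_B(C+\Gamma)+(\Gamma+\tau\gamma_*)^2-\gamma_*^2\Big).
\end{equation}
As $W$ commutes with $B_*$, one still has $Q_vB_*=1$, so $Q_v$ has no cohomology. The idea that a GSO$-$ component of the cubic vacuum can be generated by a gauge transformation is due to Fuchs and Kroyter \cite{FK}.

\subsection{Wedge-based vacuum and the gauge transformation}

We need a solution of the Okawa--Erler form \cite{Okawa,Erler07} that has neither very narrow strips nor a phantom term. Put $\kappa=\frac12e^{-1/2}$ and
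\begin{equation}
G=K+\kappa\Omega,\qquad H=G^{-1},\qquad R=\kappa\Omega H=1-KH .
\end{equation}
To see that $H$ exists, write $H=\int_0^\infty dt\,e^{-t/2}u(t)\Omega^t$ with $u=0$ for $t<0$. Then $GH=1$ is equivalent to
\begin{equation}
u(t)=1+\frac12\int_{t-1}^tu(s)\,ds,\qquad t\ge0 .
\end{equation}
Iteration gives a solution with $1\le u\le2$. Hence
\begin{equation}\label{r}
R=\int_1^\infty dt\,r(t)\,\Omega^t,\qquad \tfrac12e^{-t/2}\le r(t)\le e^{-t/2}.
\end{equation}

With $F=\Omega^{1/2}$ and $\tilde F=\kappa\Omega^{1/2}H$, so that $F\tilde F=R$, define
\begin{equation}\label{Psi2}
\Psi_2=F\,(cGBc+B\gamma^2)\,\tilde F,\qquad A=BH .
\end{equation}
The algebraic proof of the equation of motion in \cite{Okawa,Erler07} uses only $G(1-R)=K$, which holds here. From $BcB=B$ one finds
\begin{equation}\label{APsi}
A\Psi_2=FBc\tilde F,\qquad\Psi_2B=\kappa\,FcBF,\qquad A\Psi_2B=RB .
\end{equation}
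Thus $Q_2A=KH+R=1$, and $A$ is the usual homotopy field \cite{ElS}.

Now define
\begin{equation}\label{Sigma}
\Sigma=Q_{12}(B_*c_*A),\qquad\Sb=Q_{21}(Bc_*B_*).
\end{equation}
By nilpotency $Q_{12}\Sigma=Q_{21}\Sb=0$. These fields satisfy
\begin{equation}\label{three}
B_*\Sigma=B_*c_*A,\qquad\Sb B_*=Bc_*B_*,\qquad\Sigma B=B_*c_*B .
\end{equation}
The first two relations follow by applying $Q_{12}$ to $B_*(B_*c_*A)=0$ and $Q_{21}$ to $(Bc_*B_*)B_*=0$. The third follows from $\Sigma=Q_{12}(B_*c_*)\,A+B_*c_*$ and $AB=0$. Using $c_*B_*c_*=c_*Bc_*=c_*$ we obtain
\begin{subequations}
\begin{align}
\Sb\Sigma&=Q_2(Bc_*B_*\Sigma)=Q_2(Bc_*B_*c_*A)=Q_2A=1,\\
\Sigma\Sb&=Q_1(\Sigma Bc_*B_*)=Q_1(B_*c_*Bc_*B_*)=Q_1B_*=1 .
\end{align}
\end{subequations}
So $\Sb$ is a two-sided inverse of $\Sigma$. With $V=W^{-1}\Sigma$ and $V^{-1}=\Sb W$ it follows that
\begin{equation}\label{gauge}
\Psi_v=V(Q_B+\Psi_2)V^{-1},\qquad Q_v(VXV^{-1})=V(Q_2X)V^{-1}.
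\end{equation}
The only property of the solution $\Psi_2$ used here is that it has a homotopy field of the form $BH(K)$.

\subsection{D-brane solution, its energy and spectrum}

Since $Q_2\Psi_2=\Psi_2^2$, relation \eqref{gauge} shows that
\begin{equation}\label{Phi}
\Phi=-V\Psi_2V^{-1}
\end{equation}
solves $Q_v\Phi+\Phi^2=0$. The form of \eqref{Phi} follows \cite{EM14}.

Unlike the obvious solution $-\Psi_v$, this one has a well-defined action. It is a finite sum of superpositions of strips with exponentially decreasing weights, and each term has total width at least $1$. Its pointlike insertions contain only $c$, $\gamma$ and their derivatives, which have regular products. All other insertions are integrated along vertical lines with smooth weights, and only $K$ and $B$ reach the midpoint. The unintegrated correlators are meromorphic, with poles only at coincident points. Hence the integrated ones are smooth in the individual widths, down to zero width, as long as the circumference $L$ is positive. For $L\ge1$ they grow at most as a power of $L$. All traces containing $\Phi$ therefore converge absolutely term by term, and cyclicity may be used.

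On a solution, \eqref{energy} gives
\begin{equation}
E[\Phi]=-\tfrac16\la\Phi^3\ra=\tfrac16\la\Psi_2^3\ra .
\end{equation}
Only terms with one $\gamma^2$ contribute. The identity $BcRcB=(Rc-cR)B$ gives
\begin{equation}
\la\Psi_2^3\ra=3\la\gamma^2R^2G\,cBG\,cR\ra-3\la\gamma^2RG\,cBRG\,cR\ra .
\end{equation}
By \eqref{basic}, $\la\gamma^2F_1cBF_2cF_3\ra=\frac1{2\pi^2}\big(F_2(F_1F_3)'\big)'$ at $K=0$, for functions $F_i(K)$. Hence
\begin{equation}
\la\Psi_2^3\ra=\frac3{2\pi^2}\big(G^2R^2R'\big)'\Big|_{K=0}=\frac3{\pi^2}.
\end{equation}
In the last step we used $G^2R'=-\kappa(1+K)e^{-K}$, $R(0)=1$ and $R'(0)=-1/\kappa$. Thus $E[\Phi]=1/2\pi^2$.

Every fluctuation can be written as $VXV^{-1}$, and this substitution preserves the class of fields whose width is bounded away from zero. By \eqref{gauge} and \eqref{Phi}, the operator $Q_v+[\Phi,\cdot\,]$ maps $VXV^{-1}$ to $V(Q_BX)V^{-1}$. Therefore
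\begin{equation}
E[\Phi+VXV^{-1}]=\frac1{2\pi^2}+\tfrac12\la XQ_BX\ra+\tfrac13\la X^3\ra .
\end{equation}
The spectrum and the interactions around $\Phi$ are those of the NS string on the brane, in both GSO sectors.

Finally, let $D_\lambda$ be the dilatation of the sliver frame \cite{ORZ},
\begin{equation}
D_\lambda\Omega^t=\Omega^{\lambda t},\qquad D_\lambda O(iy)=\lambda^{\Delta}O(i\lambda y),
\end{equation}
where $\Delta$ is the dimension of $O$. It is a midpoint-preserving reparametrization, so it preserves the product, $Q_B$ and both traces. All the statements above therefore hold for $Q_\lambda=Q_B+[D_\lambda\Psi_v,\cdot\,]$ and $\Phi_\lambda=D_\lambda\Phi$. This proves (ii).

\section{Conformal Construction.}

In this section we take $\lambda\to\infty$. The insertions of $\Psi_v$ then move to the midpoint, while the strips of $\Phi$ become slivers.

\subsection{Midpoint limit of the kinetic operator}

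A Fock matrix element of multiplication by an identity-based field is a correlator on a cylinder of circumference $2$. The insertions lie on $\operatorname{Re}z=\frac12$ for left multiplication and on $\operatorname{Re}z=-\frac12$ for right multiplication. In the coordinate
\begin{equation}
w=e^{i\pi z}=\frac{1+i\xi}{1-i\xi}
\end{equation}
the correlators are rational, and near the midpoint they are singular only when insertions collide. Hence a primary of dimension $\Delta$ at height $y$ is $O(e^{-\pi\Delta|y|})$. Any local operator with the ghost charges of $c$ is $O(e^{\pi|y|})$, because $c$ has the lowest dimension in its sector. We put
\begin{equation}\label{mu}
\mu^2=\frac{4}{\pi\lambda}\,e^{9\pi\lambda}
\end{equation}
and go through the terms of \eqref{Psiv}.

\medskip\noindent\textit{The terms $C$ and $\Gamma$.}
In this paragraph a tilde marks sliver-frame operators. They are
\begin{equation}
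\tilde c(z)=\frac2\pi\cos^2\!\Big(\frac{\pi z}2\Big)\,c(\xi),\qquad\tilde\gamma(z)=\sqrt{\frac2\pi}\,\cos\Big(\frac{\pi z}2\Big)\,\gamma(\xi).
\end{equation}
For $y\to+\infty$, up to corrections smaller by a factor $e^{-\pi y}$,
\begin{subequations}
\begin{align}
\tilde c(\pm\tfrac12+iy)&\simeq\mp\frac{i\,e^{\pi y}}{2\pi}\,c(i),&
\tilde c(\pm\tfrac12-iy)&\simeq\pm\frac{i\,e^{\pi y}}{2\pi}\,c(-i),\\
\tilde\gamma(\pm\tfrac12+iy)&\simeq\frac{e^{\pi y/2\mp i\pi/4}}{\sqrt{2\pi}}\,\gamma(i),&
\tilde\gamma(\pm\tfrac12-iy)&\simeq\frac{e^{\pi y/2\pm i\pi/4}}{\sqrt{2\pi}}\,\gamma(-i).
\end{align}
\end{subequations}
Move the Chan-Paton matrix of the insertion to the left. The commutator with $C$ is then the left insertion minus the right one. The commutator with $\Gamma$ is their difference on GSO$+$ states and their sum on GSO$-$ states. Setting $y=9\lambda$ we find
\begin{subequations}\label{lead}
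\begin{align}
[D_\lambda C,\cdot\,]&\simeq\frac{\mu^2}{4i}\big(c(i)-c(-i)\big)\otimes\sigma_3,\\
[D_\lambda\Gamma,\cdot\,]&\simeq\frac\mu{2i}\big(\gamma(i)-\gamma(-i)\big)\otimes\sigma_2\quad\text{on GSO}+,\\
[D_\lambda\Gamma,\cdot\,]&\simeq\frac\mu{2}\big(\gamma(i)+\gamma(-i)\big)\otimes\sigma_2\quad\text{on GSO}-.
\end{align}
\end{subequations}
These are the midpoint terms of \eqref{Qmu}, including the different action on the two GSO sectors that was postulated in \cite{Ohmori}.

\medskip\noindent\textit{The terms $Q_B$ and $J$.}
The part of $Q_B+[D_\lambda J,\cdot\,]$ with $bc$ ghost number $-1$ is exactly $\Qc_0$. The field $D_\lambda J$ is \eqref{J} with $f(y/\lambda)$, so it has bounded coefficients supported in $|y|\le8\lambda$. The part with $bc$ ghost number $1$ is therefore $O(e^{8\pi\lambda})$. The part with $bc$ ghost number $0$ is $O(1)$, since $\gamma T_F$ is a primary of dimension $1$. Together they contribute $O(\lambda e^{-\pi\lambda})$ to $\tilde Q_\lambda$.

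\medskip\noindent\textit{The terms $c_*$ and $\tau\gamma_*$.}
They contribute $O(e^{-3\pi\lambda})$ and $O(e^{-3\pi\lambda/2})$ to $\tilde Q_\lambda$.

\medskip\noindent\textit{The terms with $B_*$.}
Here $D_\lambda B_*=\lambda\int\frac{dz}{2\pi i}\,v(y/\lambda)\,b$. If no $c$ is inserted near $w=0$, this factor is $O(\lambda e^{-10\pi\lambda})$. Every product of two $\gamma$'s is $O(\mu^2)$, so the terms $B_*\gamma\gamma$ contribute $O(e^{-\pi\lambda})$.

In the remaining terms $B_*$ multiplies the primaries $c\pd c$ and $Q_B\gamma$. They have dimensions $-1$ and $-\frac12$, and the products are divided by $\mu^2$ and $\mu$ in $\tilde Q_\lambda$. At height $-9\lambda$ there is no collision, and the contribution is $O(\lambda e^{-10\pi\lambda})$. At height $9\lambda$ we use
\begin{subequations}
\begin{align}
b(w)\,c\pd c(w')&=-\frac{c(w')}{(w-w')^2}+\frac{\pd c(w')}{w-w'}+\text{regular},\\
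b(w)\,Q_B\gamma(w')&=-\frac{\gamma(w')}{2(w-w')^2}+\frac{\pd\gamma(w')}{w-w'}+\text{regular}.
\end{align}
\end{subequations}
In the sliver frame $b$ carries the factor $(i\pi w)^2$. On the support of $v(y/\lambda)$ one has $|w|\le e^{-5\pi\lambda}$ and $|w'/w|\le e^{-2\pi\lambda}$. The double poles give $w^2/(w-w')^2=1+O(w'/w)$. The constant would compete with \eqref{lead}, but it integrates to zero because $\int v\,dy=0$. Everything else is of relative order $w'/w$ or $w$, and contributes $O(\lambda e^{-2\pi\lambda})$.

\medskip
Adding the four groups of terms we obtain \eqref{res1}.

\subsection{Ghost slivers}

The zero-momentum Fock space is spanned by the states $\Omega^{1/2}\varphi\,\Omega^{1/2}$, where $\varphi$ is a boundary operator of definite dimension $\Delta$. To test a field $X$ of picture $0$ we take $\varphi$ in picture $-2$. Scale invariance gives
\begin{equation}\label{scal}
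\Tr\big[\Omega^{1/2}\varphi\,\Omega^{1/2}D_\lambda X\big]
=\lambda^{-\Delta}\Tr\big[\Omega^{1/2\lambda}\varphi\,\Omega^{1/2\lambda}X\big]
=\lambda^{-\Delta}\big(\Tr[\varphi X]+o(1)\big).
\end{equation}
The last step holds for fields of the kind described in Section 2.4 if their pointlike boundary insertions stay a finite distance from the edges of the strip. For $\Phi$ this is ensured by the factors $F$ and $\tilde F$ in \eqref{Psi2}.

Test operators are dual to picture $0$ operators of the same dimension. At ghost number $0$ the latter have $\Delta\ge0$. At ghost number $1$ the lowest GSO$+$ operator is $c$, with $\Delta=-1$. The lowest GSO$-$ operators are $\gamma$ and $c\psi^\nu$, with $\Delta=-\frac12$. The operators $c\psi^\nu$ play no role, since our fields contain matter only through $T_m$ and $T_F$. Let $\varphi_c$ and $\varphi_\gamma$ be the duals of $c$ and $\gamma$, normalized as in Appendix B.

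Define the regulated slivers
\begin{equation}\label{reg}
\Xi_c^\lambda=\frac{\pi^2}{\lambda}D_\lambda\big(\Omega^{1/2}c\,\Omega^{1/2}\big),\qquad
\Xi_\gamma^\lambda=\frac{\pi}{\sqrt\lambda}D_\lambda\big(\Omega^{1/2}\gamma\,\Omega^{1/2}\big).
\end{equation}
By \eqref{scal} and \eqref{B1}, they converge to the states $\Xi_c$ and $\Xi_\gamma$ that extract the coefficients of $\varphi_c$ and $\varphi_\gamma$. Let $U$ implement the map $z(\xi)$, so that $\Omega^{1/2}\varphi\,\Omega^{1/2}=U^{-1}\varphi(0)|0\rangle$. Then, up to finite constants,
\begin{equation}
\Xi_c=U^\dagger c(0)|0\rangle,\qquad\Xi_\gamma=U^\dagger\gamma(0)|0\rangle .
\end{equation}
The second state is the GSO$-$ sliver proposed in \cite{AGK}.

\subsection{Sliver limit of the solution}

Formula \eqref{scal} gives \eqref{res3} with $a_+=\Tr[\varphi_c\Phi]$ and $a_-=\Tr[\varphi_\gamma\Phi]$. It remains to compute these numbers. We write $\Phi=W^{-1}\Phi_1W$, where $\Phi_1=-\Sigma\Psi_2\Sb$ is GSO$+$.

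The operator $\varphi_c$ commutes with $W$, $B_*$ and $c_*$. Also $Q_1\varphi_c=\Qc_0\varphi_c=0$, because a non-zero result would be dual to an operator of ghost number $0$ and dimension $-1$. By \eqref{Sigma} and \eqref{three},
\begin{equation}
\Sb\varphi_c\Sigma=Q_2(Bc_*B_*\varphi_c\Sigma)=Q_2(B\varphi_cc_*A).
\end{equation}
Thus $f$ and $v$ have dropped out. Integrating by parts and using \eqref{APsi} we get
\begin{equation}
a_+=-\Tr\big[\varphi_cc_*A\Psi_2^2B\big]=\kappa\Tr\big[\varphi_cc_*\Omega^{1/2}B(Rc-cR)\Omega^{1/2}\big].
\end{equation}
Insert \eqref{r} and put $L=t+1$. The boundary $c$ sits at $z=\frac12$ in the first term and at $z=L-\frac12$ in the second. Formula \eqref{B2} yields
\begin{equation}\label{aplus}
a_+=\frac\kappa{\pi^2}\int_1^\infty dt\,r(t)\,L\sinh^2\!\Big(\frac{6\pi}L\Big)\Big(t+\frac L\pi\sin\frac\pi L\Big)>0 .
\end{equation}

The operator $\varphi_\gamma$ commutes with $B_*$ and $C$, and anticommutes with $Z_-=\Gamma+\tau\gamma_*$. Hence $W\varphi_\gamma W^{-1}=(1+2B_*Z_-)\varphi_\gamma$. The first term has no overlap with $\Phi_1$ by GSO parity. The product $Z_-\varphi_\gamma$ anticommutes with $B_*$ and $c_*$, so \eqref{three} gives
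\begin{equation}
\Sb B_*Z_-\varphi_\gamma\Sigma=BZ_-\varphi_\gamma c_*A .
\end{equation}
By \eqref{APsi} and cyclicity, $a_-=-2\Tr[\varphi_\gamma c_*RBZ_-]$. We evaluate this with \eqref{B3}. The two terms of $\Gamma$ cancel, and $\tau\gamma_*$ gives
\begin{equation}\label{aminus}
a_-=\frac{2\tau}\pi\int_1^\infty dL\,r(L)\sinh\Big(\frac{6\pi}L\Big)\Big(\frac L{2\pi}\sinh\frac{12\pi}L-6\Big).
\end{equation}
The integrand is positive, and $a_+$ does not depend on $\tau$. So there is a unique $\tau>0$ with $a_+=2a_-^2$. This proves (iii). For this $\tau$ the leading terms of the two GSO components of $\Phi_\lambda$ form the state $\Xi$ of \eqref{res4}, with $a=a_-\sqrt\lambda$.

\section{Vacuum Superstring Field Theory Equations.}

In this section we first identify the field redefinition behind \eqref{res1}. Let $N$ be the $bc$ ghost number. It is additive under the star product. Since $Y_{-2}$ contains two $c$ ghosts, $\la X\ra$ sees only the $N=1$ part of $X$. Substitute $\Ac=\mu^{1+N}\mathrm A$ and note that $\tilde Q_\lambda=\mu^{-1-N}Q_\lambda\mu^{N}$. Then \eqref{energy} becomes
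\begin{equation}\label{rescaled}
E=\mu^4\Big(\tfrac12\la\mathrm A\,\tilde Q_\lambda\mathrm A\ra+\tfrac13\la\mathrm A^3\ra\Big).
\end{equation}
With $\epsilon=\mu^{-2}$, the components along $c$ and $\gamma$ are rescaled by $\epsilon^{-1}$ and $\epsilon^{-1/2}$. These are the two factors used in \cite{AGK}. There they multiply whole GSO sectors, which gives an action with two different singular couplings and motivates the splitting of the equations. When they are assigned by $N$, only the overall factor $\epsilon^{-2}$ remains and all terms of \eqref{Qmu} have the same order.

\subsection{Sliver solution of the unsplit equation}

We now prove (iv). Its precise meaning is that $\Xi^\lambda=2a^2\Xi_c^\lambda+a\Xi_\gamma^\lambda$ satisfies
\begin{equation}
\lim_{\lambda\to\infty}\big(\Qc_\mu\Xi^\lambda+\Xi^\lambda\,\Xi^\lambda\big)=0
\end{equation}
against every Fock state.

The overlap of $\Xi^\lambda$ with a Fock state is a correlator on a cylinder of circumference $\lambda+1$. Insert $c(\xi)$ at the point of the unit circle that corresponds to height $y$. With its conformal factor it is $O(e^{-\pi|y|}e^{2\pi|y|/(\lambda+1)})$, and for $\gamma(\xi)$ the exponents are halved. Hence $c(\pm i)$ and $\gamma(\pm i)$ annihilate $\Xi^\lambda$ for $\lambda>1$, and
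\begin{equation}\label{lhs}
\Qc_\mu\Xi^\lambda=-\frac{2\pi^2a^2}{\lambda}D_\lambda\big(\Omega^{1/2}\gamma^2\Omega^{1/2}\big).
\end{equation}
The square is
\begin{equation}\label{rhs}
\Xi^\lambda\,\Xi^\lambda=D_\lambda\Big\{\Omega^{1/2}\Big[\frac{\pi^2a^2}{\lambda}\gamma\Omega\gamma
+\frac{2\pi^3a^3}{\lambda^{3/2}}(c\Omega\gamma+\gamma\Omega c)
+\frac{4\pi^4a^4}{\lambda^2}c\Omega c\Big]\Omega^{1/2}\Big\}.
\end{equation}
The lowest operators with the charges of these three terms are $\gamma^2$, $c\gamma$ and $c\pd c$, of dimensions $-1$, $-\frac32$ and $-1$. By \eqref{scal} the last term tends to zero, and in the first two only the lowest test operator survives.

We use \eqref{B1} with $L=2$, where $e(\frac12)=e(\frac32)=\sqrt2/\pi$. The two mixed terms cancel, because $c$ and $\gamma$ anticommute. The first term gives $\pi^2a^2e(\frac12)e(\frac32)=2a^2$. In \eqref{lhs} one has $L=1$ and $e(\frac12)=1/\pi$, so the same test operator gives $-2a^2$. This proves (iv). The factor $2$ in \eqref{res4} refers to the regularization \eqref{reg}, in which the widths are equal and the insertions are central.

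\subsection{Non-polynomial theory}

In the Berkovits theory \cite{Berkovits} the equation of motion is $\eta_0(g^{-1}Q_Bg)=0$. Expansion around a solution $g$ replaces $Q_B$ in the action by $Q_B+[g^{-1}Q_Bg,\cdot\,]$. Erler \cite{Erler13} found a tachyon vacuum $g_0$ with an explicit inverse and with
\begin{equation}
g_0^{-1}Q_Bg_0=\Psi_3=c-(Q_Bc)\frac B{1+K}.
\end{equation}
The solution $\Psi_3$ has the homotopy field $B/(1+K)$. Section 2.3 therefore provides an invertible $V_3$ in the small Hilbert space with $\Psi_v=V_3(Q_B+\Psi_3)V_3^{-1}$. Then $g_v=g_0V_3^{-1}$ is gauge equivalent to $g_0$, and $g_v^{-1}Q_Bg_v=\Psi_v$.

The kinetic operator around $D_\lambda g_v$ is thus our $Q_\lambda$, and the redefinition $g\to\mu^Ng$ turns it into $\tilde Q_\lambda$ in the equation of motion. The estimates of Section 3.1 hold equally for NS Fock states of the large Hilbert space. So \eqref{res1} derives the ghost kinetic operator in this theory too. The D-brane is
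\begin{equation}
g=V_3\,g_0^{-1}V_3^{-1},\qquad g^{-1}Q_vg=-V_3\Psi_3V_3^{-1}.
\end{equation}
The last expression is annihilated by $\eta_0$, so $g$ is an exact solution. Removing $V_3$ by cyclicity would give the tension computed in \cite{Erler13}. However, $g-1$ contains arbitrarily narrow strips, and the convergence argument of Section 2.4 does not apply to it. We claim the value of the energy only for the cubic theory.

\section{Conclusion and Discussions.}

We have exhibited a gauge and a reparametrization in which the NS kinetic operator at the tachyon vacuum becomes the operator \eqref{Qmu}, and the D-brane becomes a pair of ghost slivers. At every finite value of the parameter the unsplit equations hold exactly, the energy equals the tension, and the fluctuations are those of the NS string.

The limits \eqref{res1} and \eqref{res3} are taken separately, against Fock states, in the BPZ product without $Y_{-2}$. The tension and the spectrum are computed at finite $\lambda$ and do not depend on it. We do not claim that they can be recovered from the limiting slivers alone. Indeed $a_\pm$ are gauge dependent, and subleading terms are known to matter in the bosonic case \cite{DO}. The slivers appear with the factors $\lambda$ and $\sqrt\lambda$, where $\lambda$ grows only as $\log\mu$. As in \cite{Erler13}, we have not imposed the reality condition on the gauge representatives.

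Because $f$ vanishes near the endpoints, $Q_v$ annihilates every GSO$+$ matter boundary operator. Erler and Maccaferri \cite{EM14} pointed out that with such a kinetic operator other branes could be obtained by conjugation with boundary condition changing operators. It would be interesting to apply this to \eqref{Phi}. Other open problems are the Ramond sector and a Berkovits solution with width bounded away from zero.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\section{Weighted BRST charge.}

Here we prove that \eqref{J} is a solution for every smooth $f$ such that $f-1$ has compact support. The method is that of \cite{TT,IKT}, with the ghost current chosen so that $b\gamma^2$ is invariant. We suppress $\sigma_3$. Up to a total derivative the BRST current is
\begin{equation}
j_B=cT_m+cT_{\beta\gamma}+bc\pd c+\gamma T_F-b\gamma^2,\qquad T_{\beta\gamma}=-\tfrac32\beta\pd\gamma-\tfrac12\pd\beta\gamma,
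\end{equation}
with $b(z)c(z')\sim1/(z-z')$ and $\beta(z)\gamma(z')\sim-1/(z-z')$.

For a smooth compactly supported $\theta(y)$ put $M=-\int\frac{dz}{2\pi i}\,\theta\,(2bc+\beta\gamma)$. Consider $\alpha(X)=e^MXe^{-M}$ as a formal power series in $\theta$. With $f=e^\theta$,
\begin{equation}
\alpha(c)=f^2c,\qquad\alpha(b)=f^{-2}b,\qquad\alpha(\gamma)=f\gamma,\qquad\alpha(\beta)=f^{-1}\beta .
\end{equation}
Normal ordered products are transformed by point splitting. Each contraction leaves a smooth remainder, which for $b(z)c(z')$ and $\beta(z)\gamma(z')$ is, respectively,
\begin{equation}
\frac{f^2(z')/f^2(z)-1}{z-z'},\qquad-\frac{f(z')/f(z)-1}{z-z'} .
\end{equation}
Expanding these to first order in $z-z'$ one finds
\begin{subequations}
\begin{align}
\alpha(bc\pd c)&=f^2bc\pd c-\pd(f^2)\,\pd c+\big(\tfrac12\pd^2(f^2)-4(\pd f)^2\big)c,\\
\alpha(cT_{\beta\gamma})&=f^2cT_{\beta\gamma}-f\pd f\,c\beta\gamma+\big(\tfrac12(\pd f)^2-f\pd^2f\big)c .
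\end{align}
\end{subequations}
The terms $cT_m$, $\gamma T_F$ and $b\gamma^2$ are multiplied by $f^2$, $f$ and $1$. After an integration by parts, the coefficient of $c$ alone is
\begin{equation}
\tfrac32\pd^2(f^2)-\tfrac72(\pd f)^2-f\pd^2f=2f\pd^2f-\tfrac12(\pd f)^2 .
\end{equation}

Let $j=\int\frac{dz}{2\pi i}\,\chi\,j_B$, where the cutoff $\chi$ equals $1$ near the support of $\theta$. On powers of $M$ the charge $Q_B$ acts as $[j,\cdot\,]$. Hence
\begin{equation}
e^MQ_Be^{-M}=\alpha(j)-j=J ,
\end{equation}
and $Q_BJ+J^2=0$ holds to all orders in $\theta$.

Now let $f$ be arbitrary. Put $f_s=1+s(f-1)$ and $\theta=\log f_s$, understood as a formal series in $s$. By \eqref{J}, the expression $Q_BJ+J^2$ built from $f_s$ is a polynomial in $s$. All its Taylor coefficients vanish, so it vanishes at $s=1$, whether or not $f$ has zeros.

\section{Ghost correlators.}

Place the test operator at $z=0\sim L$ on a cylinder of circumference $L$, and define
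\begin{equation}
e(z)=\frac L\pi\sin\frac{\pi z}L,\qquad d(z)=z-\frac L{2\pi}\sin\frac{2\pi z}L .
\end{equation}
The map $z\mapsto-\frac\pi L\cot\frac{\pi z}L$ sends the test operator to infinity in the upper half plane. It has derivative $e(z)^{-2}$ and behaves as $-1/z$ near the origin for every $L$. The duals of $c$, $\gamma$, $\gamma^2$ and $c\gamma$ select monomials in the modes $c_1$ and $\gamma_{1/2}$, so on the half plane their correlators with $c$'s and $\gamma$'s are constant. We normalize them by
\begin{equation}\label{B1}
\begin{aligned}
\Tr[\varphi_c\,c(z)]&=e(z)^2,&\qquad\Tr[\varphi_{\gamma^2}\,\gamma(z)\gamma(z')]&=e(z)e(z'),\\
\Tr[\varphi_\gamma\,\gamma(z)]&=e(z),&\Tr[\varphi_{c\gamma}\,c(z)\gamma(z')]&=e(z)^2e(z').
\end{aligned}
\end{equation}

A line integral $B$ is removed as in \cite{Okawa}. Cut the cylinder along $B$, and let $x$ be the linear coordinate on the cut cylinder that vanishes at the test operator. Then $B$ is $1/L$ times the integral of $x\,b$ around the cut. Deforming the contour onto the $c$'s shows that a correlator of $B$ with four $c$'s is proportional to the determinant of the functions $1,\,x,\,e^{\pm2\pi ix/L}$ at their positions.

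The $bc$ parts of $\varphi_c$ and $\varphi_\gamma$ are $c\pd c$ and $c\pd c\,\pd^2c$. Among the linear combinations of the four functions, those with a double zero at $x=0$ are spanned by $e^2$ and $d$. Those with a triple zero are multiples of $d$. Therefore
\begin{align}
\Tr[\varphi_c\,c(L+x)\,B\,c(z)]&=\frac1L\big(e(x)^2d(z)-d(x)e(z)^2\big),\label{B2}\\
\Tr[\varphi_\gamma\,c(L+x)\,B\,\gamma(z)]&=-\frac1L\,d(x)\,e(z).\label{B3}
\end{align}
The constants are fixed by $cBc=c$ and $\{B,c\}=1$, together with $d(z-L)=d(z)-L$. In Section 3.3 these formulae are used with $x=6i$.

\end{document}
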